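\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the quantitative Groetsch theorem for hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Leu\c stean's rate of asymptotic regularity for Krasnoselski-Mann iterations in uniformly convex hyperbolic spaces. The distances between the iterates are compared with an antisymmetric bilinear form on polynomials. One induction and a Gaussian integral then give a quadratic rate in every hyperbolic space, and this rate implies Leu\c stean's, whatever the modulus of uniform convexity. The argument also reproves the Cominetti--Soto--Vaisman bound, with its optimal constant.
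\end{abstract}

\begin{tabular}{ll}
\footnotesize {\it Keywords}: &\footnotesize Nonexpansive mappings, Krasnoselski-Mann iteration,\\
&\footnotesize asymptotic regularity, hyperbolic spaces, CAT(0)-spaces\\[0.1cm]
\footnotesize {\it MSC}: &\footnotesize 47H09, 47H10
\end{tabular}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Leu\c stean \cite{L07}, which is Theorem \ref{main} below. Our proof is self-contained, and it shows that the conclusion does not depend on uniform convexity.

We use the setting of \cite{K05}. A {\em hyperbolic space} $(X,\rho,W)$ consists of a metric space $(X,\rho)$ and a mapping $W:X\times X\times[0,1]\to X$ satisfying
\[
\begin{array}{ll}
(W1) & \rho(a,W(x,y,\lambda))\le(1-\lambda)\rho(a,x)+\lambda\rho(a,y),\\
(W2) & \rho(W(x,y,\lambda),W(x,y,\mu))=|\lambda-\mu|\,\rho(x,y),\\
(W3) & W(x,y,\lambda)=W(y,x,1-\lambda),\\
(W4) & \rho(W(x,u,\lambda),W(y,v,\lambda))\le(1-\lambda)\rho(x,y)+\lambda\rho(u,v).
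\end{array}
\]
We write $(1-\lambda)x\oplus\lambda y$ for $W(x,y,\lambda)$. Normed spaces and CAT(0)-spaces are examples. Only (W1) and (W2) will be needed.

Throughout, $C\subseteq X$ is nonempty and {\em convex}, that is, closed under $W$, and $T:C\to C$ is {\em nonexpansive}, that is, $\rho(Tu,Tv)\le\rho(u,v)$ for $u,v\in C$. Given $x\in C$ and a sequence $(\lambda_n)$ in $[0,1]$, the {\em Krasnoselski-Mann iteration} is
\[
x_0:=x,\qquad x_{n+1}:=(1-\lambda_n)x_n\oplus\lambda_nTx_n.
\]
We want to know how fast $\rho(x_n,Tx_n)$ tends to $0$, in terms of
\[
\sigma_n:=\sum_{k=0}^{n-1}\lambda_k(1-\lambda_k).
\]

Groetsch \cite{G72} proved that $\rho(x_n,Tx_n)\to0$ in uniformly convex Banach spaces, provided that $T$ has a fixed point and $\sigma_n\to\infty$. Kohlenbach \cite{K03} found an explicit rate and needed only approximate fixed points. Leu\c stean \cite{L07} extended that rate to uniformly convex hyperbolic spaces, and deduced a quadratic rate for CAT(0)-spaces; see also \cite{L10}. His proof first derives strict convexity, and uses it to pass from midpoints to arbitrary convex combinations. It then establishes a descent inequality for the distance to an approximate fixed point, and sums it to reach a contradiction. Finally, it appeals to the monotonicity of $(\rho(x_n,Tx_n))$.

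A second line of work concerns arbitrary normed spaces.

\begin{theorem}[\cite{BB96} for constant $\lambda_n$, \cite{CSV14} in general]\label{csv}
If $X$ is a normed space, $C$ has finite diameter $d_C$ and $\sigma_n>0$, then
\[
\|x_n-Tx_n\|\le\frac{d_C}{\sqrt{\pi\sigma_n}}.
\]
\end{theorem}

The constant is optimal \cite{BC18}. The proof of Baillon and Bruck \cite{BB96} is computer assisted. Cominetti, Soto and Vaisman \cite{CSV14} bound all the distances $\|x_m-x_n\|$ by recursively defined numbers. They estimate these numbers through a random walk, an extremal problem, Catalan numbers, a Hoeffding-type inequality and Bessel functions, and they raise the possibility of a simpler proof. Foglia and Colao \cite{FC25} carried their argument over to complete CAT(0)-spaces, noting that it applies to complete uniquely geodesic spaces with (W1).

We do not use Theorem \ref{csv}, but prove it directly for hyperbolic spaces. The polynomials $p_n(z)=\prod_{k<n}(1-\lambda_k+\lambda_kz)$ are the Krasnoselski-Mann iterates of multiplication by $z$. We equip the polynomials with a form that vanishes on the diagonal, is invariant under this multiplication and is linear in each argument. The metric has the same properties, with (W1) and nonexpansiveness giving inequalities in place of equalities. An induction therefore bounds the metric by the form (Lemma \ref{compare}). Leu\c stean's theorem follows because a modulus of uniform convexity cannot be better than that of a segment (Lemma \ref{segment}). None of the steps of \cite{L07} or the tools of \cite{CSV14} listed above is needed.

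The idea of bounding all distances between iterates at once is due to Baillon and Bruck, and is the starting point of \cite{CSV14}. The polynomials $p_n$, and the estimate of $|p_n|$ on the unit circle used in Proposition \ref{rate}, appear in the work of Baillon, Cominetti and Vaisman \cite{BCV16}, where they are applied to affine mappings. What we believe to be new is the bilinear form, which makes this estimate available for nonlinear mappings, and the observation that the resulting bound contains Leu\c stean's.

The table summarizes these approaches (UC stands for uniformly convex).

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
spaces & rate, for constant $\lambda_n$ & method\\
\hline
UC normed \cite{K03} & depends on the modulus & descent inequality\\
\hline
UC hyperbolic \cite{L07} & depends on the modulus & descent inequality\\
\hline
normed \cite{CSV14} & quadratic & random walk\\
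\hline
complete CAT(0) \cite{FC25} & quadratic & adapts \cite{CSV14}\\
\hline
hyperbolic (this paper) & quadratic & bilinear form\\
\hline
\end{tabular}
\end{center}

\section{Uniformly convex hyperbolic spaces}

\begin{definition}[\cite{L07}]
A hyperbolic space is {\em uniformly convex with modulus} $\eta:(0,\infty)\times(0,2]\to(0,1]$ if, for all $r>0$, $\tau\in(0,2]$ and $a,u,w\in X$,
\[
\rho(u,a)\le r,\ \ \rho(w,a)\le r,\ \ \rho(u,w)\ge\tau r
\ \ \Longrightarrow\ \
\rho\left(\tfrac12u\oplus\tfrac12w,a\right)\le(1-\eta(r,\tau))r.
\]
The modulus is {\em monotone} if $\eta(r,\tau)$ is nonincreasing in $r$ for each $\tau$.
\end{definition}

All we need about $\eta$ is the following upper bound, which is familiar for normed spaces.

\begin{lemma}\label{segment}
Let $\eta$ be a monotone modulus for $X$. If there are $u,v\in X$ with $0<\rho(u,v)\le2r$, then $\eta(r,\tau)\le\tau/2$ for all $\tau\in(0,2]$.
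\end{lemma}
\begin{proof}
Put $s:=\rho(u,v)/2$, $a:=W(u,v,1/2)$ and $w:=W(u,v,\tau/2)$. Since $W(u,v,0)=u$ by (W1), we get from (W2)
\[
\rho(u,a)=s,\qquad \rho(w,a)=|1-\tau|s\le s,\qquad \rho(u,w)=\tau s.
\]
Hence, for $c:=\frac12u\oplus\frac12w$,
\[
s\le\rho(u,c)+\rho(c,a)\le\frac\tau2\,s+(1-\eta(s,\tau))s.
\]
Thus $\eta(r,\tau)\le\eta(s,\tau)\le\tau/2$.
\end{proof}

\section{Technical results}

In this section only (W1) is assumed. Define real polynomials in $z$ by
\begin{equation}\label{pn}
p_0:=1,\qquad p_{n+1}:=(1-\lambda_n)p_n+\lambda_nzp_n.
\end{equation}
For real polynomials $p,q$, put
\[
[p,q]:=\frac1\pi\int_0^\pi\operatorname{Im}\Big(\overline{p(e^{it})}\,q(e^{it})\Big)\cot\frac t2\,dt.
\]
The imaginary part is a linear combination of the functions $\sin kt$, so the integrand is bounded. The form $[\cdot,\cdot]$ is bilinear over the reals.

\begin{lemma}\label{form}
For all real polynomials $p,q$:
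\begin{enumerate}
\item[(i)] $[p,p]=0$ and $[zp,zq]=[p,q]$;
\item[(ii)] $\displaystyle[p,zp]=\frac2\pi\int_0^\pi|p(e^{it})|^2\cos^2\frac t2\,dt$;
\item[(iii)] $[1,zp]=p(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is immediate, and (ii) follows from $\sin t\cot\frac t2=2\cos^2\frac t2$. For (iii) it suffices to show that $[1,z^k]=1$ for all $k\ge1$. The case $k=1$ is given by (ii). For $k\ge1$, the function
\[
\big(\sin(k+1)t-\sin kt\big)\cot\frac t2=\cos(k+1)t+\cos kt
\]
has integral $0$ over $[0,\pi]$, so $[1,z^{k+1}]=[1,z^k]$.
\end{proof}

\begin{lemma}[Main technical lemma]\label{compare}
Suppose that $\rho(x_0,Tx_n)\le D$ for all $n\in\N$. Then, for all $n\in\N$,
\begin{align}
\rho(x_m,x_n)&\le D\,[p_m,p_n]&&\text{for }0\le m\le n,\tag{$A_n$}\\
\rho(x_m,Tx_n)&\le D\,[p_m,zp_n]&&\text{for }0\le m\le n.\tag{$B_n$}
\end{align}
\end{lemma}
\begin{proof}
Both sides of $(A_n)$ vanish when $m=n$. In particular, $(A_0)$ holds.

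Assume $(A_n)$. We prove $(B_n)$ by induction on $m$. The case $m=0$ is the hypothesis, because $[1,zp_n]=p_n(1)=1$. If the inequality holds for some $m<n$, then (W1), nonexpansiveness, Lemma \ref{form}(i) and (\ref{pn}) give
\begin{align*}
\rho(x_{m+1},Tx_n)&\le(1-\lambda_m)\rho(x_m,Tx_n)+\lambda_m\rho(x_m,x_n)\\
&\le(1-\lambda_m)D\,[p_m,zp_n]+\lambda_mD\,[zp_m,zp_n]=D\,[p_{m+1},zp_n].
\end{align*}

Now $(A_n)$ and $(B_n)$ yield $(A_{n+1})$, since for $m\le n$
\begin{align*}
\rho(x_m,x_{n+1})&\le(1-\lambda_n)\rho(x_m,x_n)+\lambda_n\rho(x_m,Tx_n)\\
&\le(1-\lambda_n)D\,[p_m,p_n]+\lambda_nD\,[p_m,zp_n]=D\,[p_m,p_{n+1}].\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{rate}
Suppose that $\rho(x_0,Tx_n)\le D$ for all $n\in\N$. Then $\rho(x_n,Tx_n)\le D$ for all $n$, and, if $\sigma_n>0$,
\[
\rho(x_n,Tx_n)\le\frac D{\sqrt{\pi\sigma_n}}.
\]
\end{proposition}
\begin{proof}
By $(B_n)$ with $m=n$, we have $\rho(x_n,Tx_n)\le D\,[p_n,zp_n]$. Writing $s=\sin\frac t2$,
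\[
|p_n(e^{it})|^2=\prod_{k<n}\big(1-4\lambda_k(1-\lambda_k)s^2\big)\le e^{-4\sigma_ns^2}\le1.
\]
Lemma \ref{form}(ii) therefore gives $[p_n,zp_n]\le1$. Since $\cos^2\frac t2\,dt\le\cos\frac t2\,dt=2\,ds$, it also gives
\[
[p_n,zp_n]\le\frac4\pi\int_0^\infty e^{-4\sigma_ns^2}\,ds=\frac1{\sqrt{\pi\sigma_n}}.\qedhere
\]
\end{proof}

\section{Main theorem}

\begin{theorem}[Leu\c stean \cite{L07}]\label{main}
Let $(X,\rho,W)$ be a uniformly convex hyperbolic space with a monotone modulus $\eta$, and let $T:C\to C$ be nonexpansive on a nonempty convex set $C\subseteq X$. Let $(\lambda_n)$ in $[0,1]$ and $\theta:\N\to\N$ satisfy
\begin{equation}\label{theta}
\sum_{k=0}^{\theta(n)}\lambda_k(1-\lambda_k)\ge n\qquad\text{for all }n\in\N.
\end{equation}
Let $x\in C$ and $b>0$, and suppose that for each $\delta>0$ some $y\in C$ satisfies
\begin{equation}\label{afp}
\rho(x,y)\le b\quad\text{and}\quad\rho(y,Ty)<\delta.
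\end{equation}
Then $\rho(x_n,Tx_n)\to0$. More precisely, $\rho(x_n,Tx_n)\le\eps$ for all $\eps>0$ and all $n\ge h(\eps,b,\theta)$, where
\[
h(\eps,b,\theta):=\begin{cases}
\displaystyle\theta\left(\left\lceil\frac{b+1}{\eps\,\eta\big(b+1,\frac{\eps}{b+1}\big)}\right\rceil\right)&\text{if }\eps<2b,\\[3mm]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $y$ be as in (\ref{afp}). Then $\rho(Tx_k,y)\le\rho(x_k,y)+\delta$, and so $\rho(x_{k+1},y)\le\rho(x_k,y)+\delta$ by (W1). Hence
\[
\rho(x_0,Tx_n)\le b+\rho(Tx_n,y)\le2b+(n+1)\delta.
\]
Letting $\delta\to0$ with $n$ fixed, we see that Proposition \ref{rate} applies with $D=2b$. In particular $\rho(x_n,Tx_n)\le2b$ for all $n$, which settles the case $\eps\ge2b$.

Let $\eps<2b$, let $K\ge1$ be the argument of $\theta$ in the definition of $h$, and let $n\ge\theta(K)$. We may assume that $x_n\ne Tx_n$. Lemma \ref{segment}, with $u=x_n$, $v=Tx_n$, $r=b+1$ and $\tau=\eps/(b+1)$, shows that
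\[
K\ge\frac{2(b+1)^2}{\eps^2}\ge\frac{2b^2}{\eps^2}.
\]
By (\ref{theta}) we have $\sigma_{n+1}\ge K$, so $\sigma_n\ge K-\frac14\ge\frac34K$. Proposition \ref{rate} now gives
\begin{equation}\label{final}
\rho(x_n,Tx_n)^2\le\frac{4b^2}{\pi\sigma_n}\le\frac{16b^2}{3\pi K}\le\frac8{3\pi}\,\eps^2<\eps^2.
\end{equation}
This proves the rate, and with it the convergence.
\end{proof}

\begin{remark}\label{general}\rm
The modulus was used only to check that $K\ge2b^2/\eps^2$. Thus (\ref{theta}) and (\ref{afp}) imply $\rho(x_n,Tx_n)<\eps$ for all $n\ge\theta(K)$ and every integer $K\ge2b^2/\eps^2$. This holds in every space satisfying (W1), that is, in every convex metric space in the sense of Takahashi \cite{T70}.
\end{remark}

\begin{remark}\rm
A separate remark in \cite{L07} replaces $h$ by $\theta\big(\lceil1/(2\eta(b+1,\tau))\rceil\big)$, where $\tau=\eps/(b+1)$, under the additional hypothesis that $\eta(r,\tau)/\tau$ increases with $\tau$. Remark \ref{general} gives this variant whenever $\eta(b+1,\tau)\le\tau^2/4$. This covers the modulus $\tau^2/8$ of CAT(0)-spaces, to which the variant is applied in \cite{L07}. We do not reprove it for larger moduli.
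\end{remark}

For bounded $C$ there is no need to produce approximate fixed points first.

\begin{corollary}\label{bounded}
Let $X$ be any hyperbolic space, for instance a CAT(0)-space, and let $C$ have finite diameter $d_C$. Let $x\in C$ and $\eps>0$.
\begin{enumerate}
\item[(i)] If $\theta$ satisfies (\ref{theta}) and $K\ge d_C^2/(2\eps^2)$ is a positive integer, then $\rho(x_n,Tx_n)<\eps$ for all $n\ge\theta(K)$.
\item[(ii)] If $\lambda_n=\lambda\in(0,1)$ for all $n$, then $\rho(x_n,Tx_n)<\eps$ for all
\[
n>\frac{d_C^2}{\pi\lambda(1-\lambda)\eps^2}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{rate} applies with $D=d_C$. For (i), repeat (\ref{final}) with $d_C$ in place of $2b$. For (ii), use $\sigma_n=n\lambda(1-\lambda)$.
\end{proof}

The rates given in \cite{L07} for CAT(0)-spaces and $\eps<2d_C$ are $\theta(K)$ and, for constant $\lambda$, $K/(\lambda(1-\lambda))$, with $K=\lceil8(d_C+1)^2/\eps^2\rceil$. Both follow from Corollary \ref{bounded}, so they hold in all hyperbolic spaces.

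\end{document}
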